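\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bv}{{\bf v}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bk}{{\bf k}}
\newcommand{\be}{{\bf e}}
\begin{document}

\title{Reduced dynamical models of two-layer ocean flow from altimetry
alone: recovery of the deep layer and error bounds for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reduced models of ocean eddies can be built by projecting the two-layer
quasigeostrophic equations onto the Proper Orthogonal Decomposition (POD)
of Sea Surface Height, but the lower layer is not observed. We prove that
the surface height determines that layer, including its mean velocity,
when either the bottom or the wind is rough and the upper layer is driven.
This holds for every positive viscosity and every bottom friction, whereas
earlier theorems require a sufficiently damped lower layer. For open dense
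sets of topographies, and of winds over a flat bottom, finitely many POD
amplitudes at discrete times suffice. A Galerkin model fitted to them
follows both layers of a bounded flow for all times, with an error bounded
by a multiple of the noise plus the truncation error. Finally, limit
cycles and exact closed equations for surface variables are studied.
\end{abstract}
\maketitle

\section{Introduction}

Coherent structures make it possible to describe some complex flows with a
small number of variables. The Proper Orthogonal Decomposition (POD)
extracts these structures from data, and Galerkin projection turns the
governing equations into ordinary differential equations for their
amplitudes \cite{HLB}. In the ocean there is an additional difficulty.
Satellites measure the Sea Surface Height (SSH), while the baroclinic
instability that creates the eddies involves the water below.

L\'opez and Hern\'andez-Garc\'{\i}a \cite{LH} carried out this program for
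the Algerian Current. They projected a two-layer quasigeostrophic model
with topography onto two altimetric POD modes, and found numerically that
the resulting four-dimensional system has a limit cycle resembling the
observed eddy shedding. The mean velocity of the deep layer had to be
postulated, and several other choices of it gave diverging solutions. No
error bound was obtained. It also remained undecided whether agreement at
the surface implies anything about the flow at depth.

Later work has followed three directions. Interior flows have been
estimated from surface data by assuming a vertical structure \cite{SQG} or
by training neural networks \cite{MSK}, and POD models of two-layer flow
have been built from simulations of both layers \cite{BGQR}. Error bounds
uniform in time have been proved for POD models of the Navier--Stokes
equations that assimilate coarse observations of the whole velocity field
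\cite{DAROM}. The third direction is the closest to ours. Chueshov, Duan
and Schmalfuss \cite{CDS} showed that finitely many functionals of the top
layer determine the long-time dynamics of the flat-bottom two-layer model,
even with random wind, provided that the parameters satisfy a condition
which slaves the lower layer, such as large bottom friction. Carigi,
Br\"ocker and Kuna \cite{CBK} need a similar passivity condition, large
friction or large viscosity, to synchronize two flows through the top
layer.

Our purpose is to remove the condition on the dissipation, for generic
bottoms or steady winds, and to use this to obtain a reduced model with a
proven accuracy. The results are the following.
\begin{itemize}
\item The SSH on any time interval determines the deep flow and its mean
velocity (Theorem 1).
\item Finitely many POD amplitudes at discrete times are determining, for
the full equations and for all sufficiently large truncations (Theorem 2).
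\item A reduced model fitted to these amplitudes follows both layers, and
finds the deep mean velocity, with an error bound uniform in time
(Theorem 3).
\item On an invariant set of dimension $D$, any number $p>2D$ of generic
SSH averages obey an exact closed system (Theorem 4).
\end{itemize}
The new ingredient is the proof of Theorem 1. A deep disturbance that is
invisible at the surface must be carried by the surface current, and we
show that this is incompatible with the fine structure imposed at fixed
positions by the bottom or the wind.

Some limitations should be stated. The work is analytical, the domain is
periodic, and the observed flow is assumed to obey the two-layer
equations. The required number of modes comes from a compactness argument
and is not explicit. In particular we do not claim that the two modes of
Ref.~\cite{LH} are enough for the Algerian data.

Sections II and III introduce the data and the model. Section IV shows
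that the deep layer is determined, and Section V gives the error bound for
the reduced model. Limit cycles and bifurcations are treated in Section
VI. A summary follows, and the technical estimates are in the Appendix.

\section{Altimetry data and POD basis}

We use dimensionless variables on a periodic square of side $2\pi$. The
$L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, the $L^q$ norm
is $\|\cdot\|_q$, and $H^k$ are the Sobolev spaces. The stream functions
of the upper ($i=1$) and lower ($i=2$) layers are
\begin{equation}
\psi_i=-U_iy+V_ix+\psi_i'(x,y,t),
\end{equation}
where $\psi_i'$ is periodic with zero spatial mean. Statements about the
regularity of $\psi_i$ refer to $\psi_i'$. The velocities are
$\bv_i=(-\partial_y\psi_i,\partial_x\psi_i)$. The SSH is proportional to
$\psi_1$, so its mean slope gives $(U_1,V_1)$, which we regard as fixed
and known. The constants $(U_2,V_2)$ are unknown and are counted as part
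of the state $\psi=(\psi_1,\psi_2)$.

A finite set of maps of $\psi_1'$, interpolated so that they lie in $H^2$,
gives finitely many orthonormal POD modes. We append the Fourier modes and
orthonormalize. This produces a basis $\phi_1,\phi_2,\dots$ whose span is
dense in the zero-mean subspace of $H^2$. The proofs use only this
property. The POD serves to make the truncation error small.

Time is divided into windows $[nT,(n+1)T]$. In each of them $N$ maps are
taken, and $N$ amplitudes are retained from each map. The observed size of
a field $u$ is
\begin{equation}
{\cal M}_n(u)=\max_{1\le j\le N}
\Big[\sum_{k=1}^N\big(u(nT+jT/N),\phi_k\big)^2\Big]^{1/2}
\le\sup_t\|u(t)\| .
\end{equation}
The data $\psi^{\rm obs}$ have noise level $\rho$ if
${\cal M}_n(\psi^{\rm obs}-\psi_1')\le\rho$ for all $n$.

\section{Model and reduced dynamical system}

The equations are those of Ref.~\cite{LH}, with an optional steady wind
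term $s(x,y)$:
\begin{align}
\partial_t\Delta\psi_1+J(\psi_1,\Delta\psi_1+\beta y)-F_1w
&=\nu\Delta^2\psi_1+s,\label{up}\\
\partial_t\Delta\psi_2+J(\psi_2,\Delta\psi_2+\beta y+\tau)+F_2w
&=\nu\Delta^2\psi_2-C_b\Delta\psi_2,\label{down}\\
w&=\partial_t(\psi_1-\psi_2)-J(\psi_1,\psi_2).
\end{align}
Here $J(\psi_i,\cdot)=\bv_i\cdot\nabla$, the $F_i>0$ are the inverse
squared deformation radii, $\beta$ is the gradient of the Coriolis
parameter, $\nu>0$ is the eddy viscosity and $C_b\ge0$ is the bottom
friction. The scaled topography $\tau$ is bounded, and $s\in L^2$ has zero
mean. The uniform currents are maintained externally, so that
(\ref{up}) and (\ref{down}) are imposed up to spatial constants.

We use the energy norm, with product $(\cdot,\cdot)_E$, and a stronger
norm:
\begin{equation}
\|\psi\|_E^2=\sum_iF_i^{-1}\|\nabla\psi_i\|^2+\|\psi_1'-\psi_2'\|^2,
\qquad
\|\psi\|_*^2=\|\psi\|_E^2+\sum_i\|\Delta\psi_i\|^2 .
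\end{equation}
Both include the uniform currents. Let $\xi=(\xi_1,\xi_2)$ be periodic
with zero mean. Multiplying the equation of layer $i$ by $-\xi_i/F_i$ and
adding gives
\begin{equation}
(\partial_t\psi,\xi)_E+{\cal D}(\psi,\xi)+B(\psi,\psi,\xi)+L(\psi,\xi)
=-F_1^{-1}(s,\xi_1),\label{weak}
\end{equation}
where $B$ is trilinear and symmetric in its first two arguments, and
\begin{align*}
{\cal D}(\psi,\xi)&=\nu\sum_iF_i^{-1}(\Delta\psi_i,\Delta\xi_i),\\
B(\psi,\psi,\xi)&=-\sum_iF_i^{-1}(J(\psi_i,\Delta\psi_i),\xi_i)
-(J(\psi_1,\psi_2),\xi_1-\xi_2),\\
L(\psi,\xi)&=-\beta\sum_iF_i^{-1}(\partial_x\psi_i,\xi_i)
+F_2^{-1}(\tau,J(\psi_2,\xi_2))+C_bF_2^{-1}(\nabla\psi_2,\nabla\xi_2).
\end{align*}

The {\it reduced model of order $m$} is obtained by setting
\begin{equation}
\psi_1'=\sum_{k=1}^ma_k(t)\phi_k,\qquad\psi_2'=\sum_{k=1}^mb_k(t)\phi_k,
\end{equation}
and imposing (\ref{weak}) for $\xi_1,\xi_2$ in the span of
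$\phi_1,\dots,\phi_m$. It is a quadratic system of $2m$ ordinary
differential equations with parameters $(U_2,V_2)$. We write $m=\infty$
for the full equations.

If $\psi$ and $\tilde\psi$ are two solutions of the same order, and
$\bar\psi=(\psi+\tilde\psi)/2$, their difference solves
\begin{equation}
(\partial_td,\xi)_E+{\cal D}(d,\xi)+2B(\bar\psi,d,\xi)+L(d,\xi)=0.
\label{lin}
\end{equation}
We shall consider general solutions $d=(d_1,d_2)$ of this linear equation.
The component $d_1$ is periodic, and $d_2$ may contain a constant uniform
current.

The following facts are of a standard kind \cite{CF,Bernier}, and are
derived in part D of the Appendix. They concern an interval $[0,T]$ and
initial states with $\|\psi(0)\|_E\le R$. The letter $K$ denotes constants
that may depend on $R$, $T$, the physical parameters and a bound for
$\|\tau\|_\infty+\|s\|$. In (F1) and (F2) they do not depend on $m$ or on
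the basis.

\begin{itemize}
\item[(F1)] Solutions exist for all times and are unique, and
$\sup_t\|\psi\|_E^2+\int_0^T\|\psi\|_*^2dt\le K$. If
$(U_1,V_1)=(U_2,V_2)$, all solutions enter a fixed ball, whose radius is
locally uniform in $(\tau,s)$.
\item[(F2)] Solutions of (\ref{lin}) satisfy
$\|d(t_2)\|_E^2+\int_{t_1}^{t_2}\|d\|_*^2dt\le K\|d(t_1)\|_E^2$ for
$t_1\le t_2$.
\item[(F3)] For $m=\infty$, $\psi$ and $d$ are analytic functions of $t>0$
with values in $H^3$. Each time derivative of $\psi$ is bounded in $H^3$
on compact time intervals, uniformly in the initial state.
\item[(F4)] Let $Q_m$ keep the uniform currents and project each $\psi_i'$
orthogonally in $H^2$ onto the first $m$ modes. Let $\psi$ be a full
solution with $\psi$ and $\partial_t\psi$ bounded in $H^3$, and put
\begin{equation}
\sigma_m=\sup_t\big(\|\psi-Q_m\psi\|_*+\|\partial_t(\psi-Q_m\psi)\|_*\big).
\label{sigma}
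\end{equation}
Then $\sigma_m\to0$, and the reduced solution $\Theta$ starting at
$Q_m\psi(0)$ obeys $\|\Theta-\psi\|_E\le K\sigma_m$ on $[0,T]$. Here $K$
depends also on the $H^3$ bound, but not on $m$.
\item[(F5)] Let $(\psi^n,\tilde\psi^n,d^n)$ solve (\ref{weak}) and
(\ref{lin}) with bounded initial values, with orders $m_n\to\infty$ or
$m_n=\infty$, and with $(\tau_n,s_n)$ convergent in $L^\infty\times L^2$.
Then a subsequence converges to a solution of the full limiting equations.
The convergence is strong for the norm
$(\int_0^T\|\cdot\|_E^2dt)^{1/2}$, and weak at each time, uniformly on
$[0,T]$.
\end{itemize}

\section{Determination of the deep layer}

We first say what is meant by a rough field. Given smooth cutoffs
$\chi(\bx)$ in position and $\mu(\bk)$ in wave vector, let $T_\lambda u$
be the function whose Fourier coefficients are
$\mu(\bk/\lambda)\widehat{\chi u}(\bk)$. We call $u$ {\it regular} at the
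point $\bx_0$ in the unit direction $\be$ if
\begin{equation}
\|T_\lambda u\|=O(\lambda^{-1}),\qquad\lambda\to\infty,
\end{equation}
for all $\chi$ and $\mu$ supported in some fixed neighborhoods of $\bx_0$
and $\be$. This is a variant of the notion of wave front set
\cite{Hormander}. We call $u$ {\it rough} if at every point it fails to be
regular in at least three pairwise nonparallel directions.

Part B of the Appendix shows that rough functions are dense among the
continuous functions and in $L^2$. It also shows that Gaussian fields with
spectrum proportional to $|\bk|^{-2-2\alpha}$ at large $|\bk|$,
$0<\alpha<1$, are almost surely rough. Such spectra are the usual
statistical description of the sea floor \cite{GJ}.

The pair $(\tau,s)$ is {\it admissible} in either of two cases:
\begin{itemize}
\item[(A)] $\tau$ is rough, and $(U_1,V_1)\ne0$ or $s\ne0$;
\item[(B)] $s$ is rough and $\tau\in H^2$, for instance $\tau=0$.
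\end{itemize}
Case (A) includes a mean current over topography without wind, as in
Ref.~\cite{LH}. Case (B) includes the flat-bottom setting of
Ref.~\cite{CDS} with steady wind.

\medskip\noindent{\bf Theorem 1.} {\it Let $(\tau,s)$ be admissible, and
let $\psi,\tilde\psi$ be full solutions with $\psi_1=\tilde\psi_1$ on an
open time interval $I$. Then every solution of (\ref{lin}) with $d_1=0$ on
$I$ vanishes identically. In particular $\psi=\tilde\psi$, and the two
deep mean velocities are equal.}

\medskip The proof uses the following estimate, established in part A of
the Appendix.

\medskip\noindent{\bf Lemma.} {\it Let $\bX$ be a continuous periodic
vector field with $\bX(\bx_0)\cdot\be\ne0$. Suppose that
$\nabla\bX\in L^\infty$ and $u\in L^2$, or that $\nabla\bX\in L^2$ and
$u\in L^\infty$. For any cutoffs supported close enough to $\bx_0$ and
$\be$, there is a constant $K$ such that}
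\begin{equation}
\lambda\|T_\lambda u\|\le K\big(\|T_\lambda(\bX\cdot\nabla u)\|+1\big),
\qquad\lambda\ge1 .
\end{equation}

\noindent{\it Proof of Theorem 1.} Write $\delta=d_2$ and
$\bY=(-\partial_y\delta,\partial_x\delta)$. On $I$ we have $d_1=0$ and
$\bar\psi_1=\psi_1$. In the upper component of (\ref{lin}) only the
variation of $w$ survives, and it gives
\begin{equation}
\partial_t\delta+\bv_1\cdot\nabla\delta=c(t).\label{transport}
\end{equation}
A related use of the advection of layer thickness underlies the
beta-spiral method \cite{SS}, and first-order equations for an unobserved
component appear in the study of coupled parabolic systems \cite{BCGY}.
Since the variation of $w$ is constant in space, the lower component of
(\ref{lin}) reads
\begin{align}
\nu\Delta^2\delta&=\bY\cdot\nabla\tau+g+\tilde c(t),\label{ell}\\
g&=\partial_t\Delta\delta+\bar\bv_2\cdot\nabla\Delta\delta
+\bY\cdot\nabla(\Delta\bar\psi_2+\beta y)+C_b\Delta\delta .\label{g}
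\end{align}
By (F3), $\bY\in H^2$ is continuous, and $g,\partial_tg\in L^2$. All terms
of (\ref{up}) other than $\nu\Delta^2\psi_1$ are in $L^2$. Hence
$\psi_1\in H^4$, and $\nabla\bv_1$ is bounded.

It suffices to prove $\bY=0$ at one instant of $I$. Then $d$ vanishes at
that instant, at later times by (F2), and at all times by analyticity.

\smallskip{\it Case (A), first step: the surface moves.} Suppose that
$\bv_1=0$ throughout $I$, and so for all $t>0$ by analyticity. Then
$(U_1,V_1)=0$, so $s\ne0$. Equation (\ref{up}) gives
$F_1\partial_t\psi_2=s$, and $\psi_2'$ grows linearly in time. On the
other hand $w=-s/F_1$ is steady, and multiplying (\ref{down}) by
$-\psi_2'$ gives
\[
\tfrac12\tfrac{d}{dt}\|\nabla\psi_2'\|^2+\nu\|\Delta\psi_2'\|^2
\le K\|\nabla\psi_2'\|,
\]
with $K$ independent of time. By Poincar\'e's inequality $\psi_2'$ is
bounded, a contradiction. We can therefore fix an instant of $I$ at which
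$\bv_1\not\equiv0$.

\smallskip{\it Second step: $\bY=0$ wherever $\bv_1\ne0$.} Suppose that
both vectors are nonzero at $\bx_0$. Among three nonparallel directions in
which $\tau$ is not regular at $\bx_0$, at least one, $\be$, is
perpendicular to neither of them. By (\ref{transport}) and (F3),
$\bv_1\cdot\nabla\delta\in H^3$. Apply $\partial_j\Delta$ to this product.
The terms in which a derivative falls on $\bv_1$ have the forms
\[
\nabla\bv_1\,\nabla^3\delta,\qquad\nabla^2\bv_1\,\nabla^2\delta,\qquad
\nabla^3\bv_1\,\nabla\delta .
\]
Their factors lie in $L^\infty\times L^2$, $L^4\times L^4$ and
$L^2\times L^\infty$ respectively. Thus
$\bv_1\cdot\nabla(\partial_j\Delta\delta)\in L^2$. The Lemma with
$\bX=\bv_1$ gives $\|T_\lambda\nabla\Delta\delta\|=O(\lambda^{-1})$. Since
\[
\chi\Delta^2\delta={\rm div}(\chi\nabla\Delta\delta)
-\nabla\chi\cdot\nabla\Delta\delta,
\]
it follows that $\|T_\lambda\Delta^2\delta\|=O(1)$. By (\ref{ell}),
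$\|T_\lambda(\bY\cdot\nabla\tau)\|=O(1)$ as well. The Lemma with
$\bX=\bY$ and $u=\tau$ now gives $\|T_\lambda\tau\|=O(\lambda^{-1})$ for
all sufficiently localized cutoffs. This contradicts the choice of $\be$.

\smallskip{\it Third step: $\bY=0$ everywhere.} At the chosen instant we
now have $\bv_1\cdot\nabla\delta=0$ at every point, so
$\partial_t\Delta\delta=0$ by (\ref{transport}). Also, $\bY$ vanishes on a
disc. Evaluating (\ref{ell}) there shows that $\tilde c=0$. With
$\omega=\Delta\delta$, Eq.~(\ref{ell}) becomes, on the whole plane,
\begin{equation}
\nu\Delta\omega={\rm div}\,{\bf G},\qquad
{\bf G}=\bar\bv_2\,\omega+(\Delta\bar\psi_2+\beta y+\tau)\bY
+C_b\nabla\delta .\label{uc}
\end{equation}
By (\ref{down}), $\nu\Delta^2\psi_2-{\rm div}(\tau\bv_2)\in L^2$. Elliptic
regularity then puts $\Delta\psi_2$ in $W^{1,q}$ for every finite $q$, so
it is bounded, and the same holds for $\Delta\tilde\psi_2$. Therefore
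$|{\bf G}|\le K(|\omega|+|\nabla\delta|)$ on bounded sets. The unique
continuation argument in part C of the Appendix gives
$\nabla\delta\equiv0$.

\smallskip{\it Case (B).} Now $\tau\in H^2$, so (\ref{down}) gives
$\psi_2,\tilde\psi_2\in H^4$. Equation (\ref{ell}) and its time derivative
give $\delta,\partial_t\delta\in H^4$. The right side of (\ref{ell}) is
then in $H^1$, so that $\delta\in H^5$ and $\bY\in H^4$. Since the
Jacobian is antisymmetric, (\ref{transport}) can be written as
\[
\bY\cdot\nabla\psi_1=\partial_t\delta-c\in H^4 .
\]
Apply $\Delta^2$. The terms $\nabla^j\bY\,\nabla^{5-j}\psi_1$ with
$1\le j\le4$ are in $L^2$, because the first factor is bounded for
$j\le2$ and the second for $j\ge3$. Hence
$\bY\cdot\nabla\Delta^2\psi_1\in L^2$. By (\ref{up}),
$\nu\Delta^2\psi_1+s\in H^1$, and so $\bY\cdot\nabla s\in L^2$. If
$\bY(\bx_0)\ne0$, the Lemma makes $s$ regular at $\bx_0$ in every
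direction not perpendicular to $\bY(\bx_0)$. This contradicts roughness,
so $\bY\equiv0$. \hfill$\square$

\medskip Two examples show that hypotheses of this kind are needed.
\begin{itemize}
\item If $\tau=s=0$, the uniform flows $\psi_i=-U_iy$ are solutions for
every $U_2$, and all have the same SSH.
\item If $s=0$ and $(U_1,V_1)=0$, take $\psi_1=0$ and any steady solution
of (\ref{down}) with $w=0$. One exists for every $\tau$ and $(U_2,V_2)$,
by the usual Galerkin construction and the bound
$\nu\|\Delta\psi_2'\|^2\le K\|\nabla\psi_2'\|$. All these flows have a
flat surface.
\end{itemize}
Over a rough bottom, therefore, the SSH always determines the state if and
only if the upper layer is driven.

\section{Reconstruction of the coherent structure dynamics}

We now pass to finitely many measurements and to the reduced model. The
passage from uniqueness to an estimate by compactness is a classical
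device, used in data assimilation for example in Ref.~\cite{Gantumur}.

\medskip\noindent{\bf Theorem 2.} {\it Fix $R,T>0$. Every admissible pair
has a neighborhood in $L^\infty\times L^2$ with the following property.
For each $(\tau,s)$ in it, and each basis as in Section II, there is an
$N_0$ such that
\begin{equation}
\|\psi(T)-\tilde\psi(T)\|_E\le\tfrac14\|\psi(0)-\tilde\psi(0)\|_E
+\Gamma\,{\cal M}_0(\psi_1'-\tilde\psi_1')\label{det}
\end{equation}
whenever $N,\Gamma\ge N_0$, $N_0\le m\le\infty$, and $\psi,\tilde\psi$ are
solutions of order $m$ with initial norms at most $R$.}

\medskip\noindent{\it Proof.} Averaging (F2) over $t_1$ gives
\begin{equation}
\|d(T)\|_E^2\le K_1\int_0^T\|d\|_E^2\,dt,\label{K1}
\end{equation}
with one constant $K_1$ for all orders, all bases and all pairs within
distance one of the admissible pair. Call a full solution
$(\psi,\tilde\psi,d)$ {\it hidden} if the initial norms are at most
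$R,R,1$ respectively, if $\psi_1=\tilde\psi_1$ and $d_1=0$ on $(0,T)$, and
if the right side of (\ref{K1}) is at least $1/16$. By (F5) these
properties pass to limits, and by Theorem 1 an admissible pair has no
hidden solution. Hence there is none for any pair in some neighborhood of
it. This neighborhood does not depend on the basis.

Fix a pair in the neighborhood and a basis. Suppose that (\ref{det}) fails
for solutions $\psi^n,\tilde\psi^n$ with $N_n,\Gamma_n,m_n\ge n$. Put
$r_n=\|\psi^n(0)-\tilde\psi^n(0)\|_E$, which lies in $(0,2R]$, and
$d^n=(\psi^n-\tilde\psi^n)/r_n$. By (F2),
\[
K\ge\|d^n(T)\|_E>\tfrac14+n\,{\cal M}_0(d_1^n).
\]
Take a subsequence as in (F5), with limit $(\psi,\tilde\psi,d)$ and with
$r_n\to r$. For each $k$ the amplitude $(d_1^n(t),\phi_k)$ converges
uniformly to a continuous function. For $n\ge k$ it is bounded by $K/n$ at
the sampling times, and these become dense. Thus every amplitude of $d_1$
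vanishes, and $d_1=0$. Since $\psi-\tilde\psi=rd$, also
$\psi_1=\tilde\psi_1$. Finally, (\ref{K1}) gives
$K_1\int_0^T\|d^n\|_E^2dt>1/16$. The limit is therefore hidden, a
contradiction. \hfill$\square$

\medskip Iterating (\ref{det}) shows that two flows bounded by $R$
converge to each other whenever their first $N$ surface amplitudes do.
Because rough functions are dense, Theorem 2 applies to an open dense set
of continuous topographies when the upper layer is driven, and to an open
dense set of winds over a flat bottom. These sets, being open, contain
smooth fields. Without uniform currents, (F1) supplies a radius $R$ that
eventually bounds all solutions. So {\it for every $\nu>0$ and $C_b\ge0$,
and an open dense set of steady winds in $L^2$, finitely many top-layer
modes are determining for the flat-bottom model}. For such winds this is
the conclusion of Ref.~\cite{CDS} without its condition on the parameters.

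We can now fit the reduced model. Start from any reduced state $\Psi_0$
with $\|\Psi_0\|_E\le R$. Given the estimate $\Psi_n$ at time $nT$,
minimize
\begin{equation}
{\cal J}_n(\Psi)=\tfrac14\|\Psi(nT)-\Psi_n\|_E
+\Gamma\,{\cal M}_n(\Psi_{\rm top}'-\psi^{\rm obs})\label{cost}
\end{equation}
over the reduced solutions $\Psi(t)$ on the $n$th window with
$\|\Psi(nT)\|_E\le R$. Here $\Psi_{\rm top}'=\sum_ka_k\phi_k$. The
unknowns are the $2m$ initial amplitudes and $(U_2,V_2)$, and a minimizer
exists by compactness. Its value at time $(n+1)T$ defines $\Psi_{n+1}$.

This is a moving-horizon estimator. The stability of such estimators under
a hypothesis like (\ref{det}) is known in control theory \cite{MHE}, and
the next proof follows that argument. Theorem 2 supplies the hypothesis,
uniformly in $m$.

\medskip\noindent{\bf Theorem 3.} {\it Let $\psi$ be a full solution with
bounded energy on $t\ge-1$, observed with noise level $\rho$. Choose
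$R\ge\sup_{t\ge0,\,m}\|Q_m\psi(t)\|_E$, and define $\sigma_m$ by
(\ref{sigma}) on $t\ge0$. Let $(\tau,s)$ be admissible, or in one of the
neighborhoods of Theorem 2, and let $N,\Gamma,m\ge N_0$. Then the reduced
solution $\Psi^{(n)}(t)$ started from $\Psi_n$ at time $nT$ satisfies
\begin{equation}
\sup_{nT\le t\le(n+1)T}\|\Psi^{(n)}(t)-\psi(t)\|_E
\le K\,(2^{-n}+\sigma_m+\rho),\label{main}
\end{equation}
with $K$ independent of $n$, $m$ and $\rho$. Moreover $\sigma_m\to0$.}

\medskip\noindent{\it Proof.} By (F3), $\psi$ and $\partial_t\psi$ are
bounded in $H^3$ for $t\ge0$. Hence a finite $R$ exists, and (F4) applies
on all windows with the same constant. Let $e_n=\|\Psi_n-\psi(nT)\|_E$.
Let $\Theta$ be the reduced solution starting at $Q_m\psi(nT)$. It is a
competitor in (\ref{cost}), and (F4) gives
\[
{\cal J}_n(\Theta)\le\tfrac14e_n+K(\sigma_m+\rho).
\]
For the minimizer $\Psi$, Eq.~(\ref{det}) and the triangle inequality give
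\[
\|\Psi_{n+1}-\Theta((n+1)T)\|_E
\le{\cal J}_n(\Psi)+{\cal J}_n(\Theta)\le2{\cal J}_n(\Theta).
\]
Using (F4) again, $e_{n+1}\le\frac12e_n+K(\sigma_m+\rho)$. Therefore
$e_n\le2^{-n}e_0+2K(\sigma_m+\rho)$, where $e_0\le2R$. The states
$\Psi_n$ are uniformly bounded by (F1). We can thus compare $\Psi^{(n)}$
with $\Theta$ by (F2), and $\Theta$ with $\psi$ by (F4), which yields
(\ref{main}). \hfill$\square$

\medskip The norm in (\ref{main}) contains the velocity of the lower layer
and the error in $(U_2,V_2)$. The forecast $\Psi^{(n)}$ uses surface data
only up to time $nT$. The first guess need not be close, and the flow may
be chaotic. The theorem does require a global minimizer of the
finite-dimensional problem (\ref{cost}), which is not convex in general.

\section{Limit cycles and bifurcations}

For an admissible pair, Theorem 1 has two direct consequences.
\begin{itemize}
\item If the SSH is steady, or has period $P$, the same is true of the
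deep flow. To see this, compare $\psi(t)$ with $\psi(t+P)$.
\item Every eigenmode of the linearization about a steady state has a
nonzero upper component. Otherwise the real and imaginary parts of the
corresponding solution of (\ref{lin}) would contradict the theorem. Thus
the critical mode of any Hopf or stationary bifurcation is visible in the
SSH.
\end{itemize}

The fitted model can also be run without further data, as in
Ref.~\cite{LH}. Suppose that the flow of Theorem 3 tends to a compact
invariant set ${\cal A}$ which is stable and attracts a neighborhood
uniformly, for the true value of $(U_2,V_2)$. A stable eddy-shedding cycle
is an example. {\it Given $\epsilon>0$, if $m$ and $n$ are large and $\rho$
is small, then $\Psi^{(n)}(t)$ stays within $\epsilon$ of ${\cal A}$ for
all $t\ge nT$.}

The proof is the usual upper semicontinuity argument \cite{HLR}. Choose
$b>0$ and $T_1>1$ such that full solutions starting within $b$ of
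${\cal A}$ stay within $\epsilon/2$, and are within $b/2$ at time $T_1$.
Take $b$ small enough that, by (F2) and (F4), reduced solutions of large
order starting within $b$ stay within $\epsilon$ on $[0,1]$. If $m$ is
large and their deep mean velocity is close to the true one, these
solutions also stay within $\epsilon$ on $[1,T_1]$ and end within $b$.
Indeed, by (F5) a sequence of exceptions would have a subsequence
converging to a full solution that starts within $b$, the convergence
being strong at some instant of $(0,1)$. By (F2) and (F4) it would be
uniform on $[1,T_1]$, a contradiction. The step can be repeated
indefinitely, and Theorem 3 provides the initial state and the deep
velocity.

Finally, there are exact closed systems in surface variables, whose size
depends only on the dimension of the dynamics. For weights
$g_1,\dots,g_p$, square integrable over the domain and $(0,T)$, put
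\begin{equation}
c_j(t)=\int_0^T\big(\psi_1'(t+t'),g_j(t')\big)\,dt' .
\end{equation}
We take the $g_j$ to be independent Gaussian fields with injective
covariance and arbitrary means. They can be, for example, small random
perturbations of POD modes multiplied by time windows.

\medskip\noindent{\bf Theorem 4.} {\it Let $(\tau,s)$ be admissible, and
let ${\cal A}$ be a compact invariant set of the full equations with upper
box dimension $D$. If $p>2D$, then almost surely
${\bf c}=(c_1,\dots,c_p)$ determines the state of both layers on
${\cal A}$ continuously, and satisfies
$\dot{\bf c}={\bf F}({\bf c})$ there for a continuous vector field
${\bf F}$ on $\mathbb R^p$. For a limit cycle, three variables suffice.}

\medskip\noindent{\it Proof.} We combine Theorem 1 with the projection
argument of Refs.~\cite{embed}. The map from a state to its surface record
on $(0,T)$ is Lipschitz on ${\cal A}$ by (F2), and is one-to-one by
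Theorem 1. Fix $\epsilon,\ell>0$ and $D<D'<p/2$. The differences of
records with norm at least $\epsilon$ form a compact set. It can be covered
by $O(r^{-2D'})$ balls of radius $r$ with centers in the set. On this set
the variance of the scalar product with each $g_j$ is bounded below.

Suppose that all $g_j$ have norm at most $\ell$, and that some such
difference is orthogonal to all of them. Then some center has all $p$
products bounded by $\ell r$. This has probability $O(r^{p-2D'})$, which
tends to zero with $r$. Letting $\epsilon\to0$ and $\ell\to\infty$ along
sequences, ${\bf c}$ is almost surely one-to-one on ${\cal A}$. Its inverse
is continuous by compactness.

By (F3), $\partial_t^2\psi$ is bounded on ${\cal A}$. Hence $\dot{\bf c}$
is a uniform limit of difference quotients, and is a continuous function
of the state, and so of ${\bf c}$. Tietze's theorem extends this function
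to $\mathbb R^p$. \hfill$\square$

\section{Summary}

In the two-layer quasigeostrophic model, a rough bottom under a driven
upper layer, or a rough wind, makes the deep flow observable from the sea
surface at any viscosity and friction. For these fields and all nearby
ones, finitely many POD amplitudes are determining. The deep amplitudes
and the deep mean velocity of a reduced model can then be fitted to
altimetry, and the model follows both layers with the error (\ref{main})
for all times. We have not obtained explicit values of $N_0$ and $K$,
which may be large. Nor have we decided whether, for a known deep mean
velocity, the surface is determining for every smooth wind and bottom.

\section{Appendix}

\subsection{Proof of the Lemma}

Put $\bX_0=\bX(\bx_0)$ and $\kappa=|\bX_0\cdot\be|$. Let
$\tilde\bX=\bX_0+\zeta(\bX-\bX_0)$, where the cutoff $\zeta$ equals one
near $\bx_0$ and has support so small that
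$|\tilde\bX-\bX_0|\le\kappa/8$. Take $\chi$ supported where $\zeta=1$.
Take $\mu$ supported where $|\bk|\le2$ and $|\bX_0\cdot\bk|\ge\kappa/2$.
By Parseval's identity,
\begin{equation}
\|\tilde\bX\cdot\nabla T_\lambda u\|
\ge\Big(\frac\kappa2-\frac{2\kappa}8\Big)\lambda\|T_\lambda u\|
=\frac\kappa4\lambda\|T_\lambda u\|.\label{low}
\end{equation}
We have $T_\lambda u=h_\lambda*(\chi u)$, where
$h_\lambda(\bx)=\lambda^2h(\lambda\bx)$ and $h$ is a Schwartz function.
Therefore
\[
\tilde\bX\cdot\nabla T_\lambda u
=T_\lambda(\bX\cdot\nabla u)+h_\lambda*(u\,\bX\cdot\nabla\chi)-C_\lambda,
\]
where $C_\lambda$ is the Friedrichs commutator \cite{DL},
\[
C_\lambda(\bx)=\int\nabla h_\lambda({\bf z})\cdot
[\tilde\bX(\bx-{\bf z})-\tilde\bX(\bx)]\,(\chi u)(\bx-{\bf z})\,d{\bf z}
-h_\lambda*(\chi u\,{\rm div}\tilde\bX).
\]
The integrals of $|h_\lambda|$ and $|{\bf z}||\nabla h_\lambda|$ do not
depend on $\lambda$, and
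$\|\tilde\bX(\cdot-{\bf z})-\tilde\bX\|_q\le|{\bf z}|\,\|\nabla\tilde\bX\|_q$.
So $\|C_\lambda\|$ is bounded by $K\|\nabla\tilde\bX\|_\infty\|u\|$ in the
first case of the Lemma, and by $K\|\nabla\tilde\bX\|\,\|u\|_\infty$ in the
second. The term containing $\nabla\chi$ is also bounded. With
(\ref{low}), this proves the Lemma.

\subsection{Rough fields}

For $0<\alpha<1$ consider the continuous zero-mean function
\[
u_\alpha=\sum_{j\ge1}2^{-j\alpha}
\big[\cos2^jx+\cos2^jy+\cos2^j(x+y)\big].
\]
Let $\bk_0$ be $(1,0)$, $(0,1)$ or $(1,1)$. Take $\be=\bk_0/|\bk_0|$,
$\lambda=2^j|\bk_0|$, $\mu(\be)=1$ and $\hat\chi(0)\ne0$. All other wave
vectors of $u_\alpha$ are at distance at least $2^{j-1}$ from $2^j\bk_0$,
and $\hat\chi$ decays rapidly. Hence
\[
\widehat{\chi u_\alpha}(2^j\bk_0)
=\tfrac12\,2^{-j\alpha}\hat\chi(0)+O(2^{-j}),
\]
and $\lambda\|T_\lambda u_\alpha\|\to\infty$ along this sequence. Thus
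$u_\alpha$ is rough. Smooth functions are regular everywhere, so adding
$\epsilon u_\alpha$ to one makes it rough for every $\epsilon\ne0$. This
proves density.

Next let $u$ be a real, centered, stationary Gaussian field whose Fourier
coefficients have variances $S_\bk$ comparable to $|\bk|^{-2-2\alpha}$. It
is almost surely continuous by Kolmogorov's criterion. For cutoffs as
above and large $\lambda$,
\[
\mathbb E\|T_\lambda u\|^2\ge4\pi^2|\hat\chi(0)|^2
\sum_\bk|\mu(\bk/\lambda)|^2S_\bk\ge K^{-1}\lambda^{-2\alpha}.
\]
A centered Gaussian vector $Z$ with covariance eigenvalues $\gamma_j$
satisfies
\[
\mathbb E\,e^{-\|Z\|^2}=\prod_j(1+2\gamma_j)^{-1/2}
\le(1+2\,\mathbb E\|Z\|^2)^{-1/2}.
\]
Taking $Z=\lambda T_\lambda u$ shows that $\lambda\|T_\lambda u\|$ tends
to infinity in probability, so it is almost surely unbounded. A countable
family of cutoffs serves all points and the three directions. Hence $u$ is
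almost surely rough, and remains so when any smooth relief is added.

\subsection{Unique continuation}

We use Carleman's method \cite{Carleman} on (\ref{uc}). Place the origin
at the center of a disc where $\nabla\delta=0$. The field
$\nu\nabla\omega-{\bf G}$ is divergence free, so it equals
$(-\partial_y\Pi,\partial_x\Pi)$ for some $\Pi\in H^1_{\rm loc}$ vanishing
on that disc. Put $z=x+iy$,
$\bar\partial=(\partial_x+i\partial_y)/2$, and
\[
Z=(\nu\omega-i\Pi,\ \partial_x\delta-i\partial_y\delta).
\]
Then $Z\in H^1_{\rm loc}$ and $2\bar\partial Z=(G_1+iG_2,\ \omega)$. For
any $r>0$ we thus have $|\bar\partial Z|\le K|Z|$ on $|z|<2r$.

For a real weight $\Phi$, the operator
$P=\bar\partial-(\bar\partial\Phi)$ satisfies
$P^*P-PP^*=\Delta\Phi/2$. Consequently, for compactly supported
$u\in H^1$,
\[
\int|\bar\partial u|^2e^{2\Phi}\ge\frac12\int\Delta\Phi\,|u|^2e^{2\Phi}.
\]
Take $\Phi=(K^2+1)|z|^2-n\log|z|$ and $u=\zeta Z$, where the cutoff
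$\zeta$ equals one on $|z|\le r$ and is supported in $|z|<2r$. The
singularity of $\Phi$ is outside the support of $u$. Since
$|\bar\partial u|^2\le2K^2|u|^2+2|\bar\partial\zeta|^2|Z|^2$, we obtain
\[
\int|\zeta Z|^2e^{2\Phi}\le\int|\bar\partial\zeta|^2|Z|^2e^{2\Phi}
=O(r^{-2n}).
\]
Letting $n\to\infty$ gives $Z=0$ on $|z|<r$. As $r$ is arbitrary,
$\nabla\delta\equiv0$.

\subsection{Estimates for the full and reduced equations}

The identity
$\Delta\psi\,\nabla\psi={\rm div}(\nabla\psi\otimes\nabla\psi)
-\frac12\nabla|\nabla\psi|^2$, integration by parts and Ladyzhenskaya's
inequality give
\begin{gather}
|B(\psi,d,\xi)|\le K\|\nabla\psi\|_4\|\nabla d\|_4\|\xi\|_*,\qquad
\|\nabla\psi\|_4^2\le K\|\psi\|_E\|\psi\|_*,\label{B}\\
|L(\psi,\xi)|\le K\|\psi\|_E\|\xi\|_E.\nonumber
\end{gather}

{\it (F1).} Take $\xi=\psi'$ in (\ref{weak}). The cubic terms cancel. The
part of $B$ that remains is bounded by $K\|\psi'\|_E^2$, and vanishes when
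the two uniform currents are equal. The $\beta$ term vanishes, the
friction is nonnegative, and the topographic and wind terms are bounded by
$K\|\psi'\|_E$. The bounds follow from the inequalities of Gronwall and
Poincar\'e. Existence for $m=\infty$ follows from the limit taken in (F5),
and uniqueness from (F2). By (\ref{B}), time derivatives are square
integrable with values in the dual of $H^2$, which justifies the energy
identities also for $m=\infty$.

{\it (F2).} Test (\ref{lin}) with the periodic part $d'$. For any
$\epsilon>0$, (\ref{B}) and Young's inequality give
\[
|B(\bar\psi,d,d')|\le\epsilon\|d\|_*^2
+K_\epsilon\|\nabla\bar\psi\|_4^4\|d\|_E^2 .
\]
The first term is absorbed by the viscosity. The coefficient in the second
is integrable in time by (F1), so Gronwall's inequality applies.

{\it (F3).} Define $A$ by $(A\psi',\xi)_E={\cal D}(\psi',\xi)$. It is a
positive self-adjoint Fourier multiplier comparable to $|\bk|^2$, so the
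domain of $A^\gamma$ is $H^{1+2\gamma}$. The equations read
$\partial_t\psi'+A\psi'={\cal G}(\psi')$, with
\[
\|{\cal G}(\psi')\|_E\le K(1+\|\nabla\psi\|_\infty)(1+\|\psi\|_*).
\]
Thus ${\cal G}$ is a continuous quadratic polynomial from $H^{5/2}$ to
$H^1$. Test with $A\psi'$ and use Agmon's inequality
$\|\nabla\psi'\|_\infty^2\le K\|\psi'\|_E\|A\psi'\|_E$. For
${\cal E}={\cal D}(\psi',\psi')$ this gives
\[
\dot{\cal E}+\|A\psi'\|_E^2\le K(1+{\cal E})^2 .
\]
Since ${\cal E}$ is integrable by (F1), the uniform Gronwall lemma bounds
${\cal E}$ and $\int\|A\psi'\|_E^2dt$ away from $t=0$. So in any given time
interval the solution visits a fixed ball of $H^3$, which is compact in
$H^{5/2}$.

We now use the following theorem (Ref.~\cite{Henry}, Sec.~3.4). If
${\cal G}$ is analytic from the domain of $A^\gamma$, $\gamma<1$, to the
base space, then solutions depend analytically on $t>0$ and on the initial
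value, with values in that domain. We apply it with $\gamma=3/4$. The
relation $A\psi'={\cal G}(\psi')-\partial_t\psi'$ improves $H^{5/2}$ to
$H^3$, and compactness gives the uniform bounds. The same reasoning
applies to the joint system for $(\psi,\tilde\psi,d)$, which has the same
form.

{\it (F4).} The projections $Q_m$ converge strongly in $H^2$, hence
uniformly on bounded sets of $H^3$. So $\sigma_m\to0$. With
$q=Q_m\psi-\psi$, the function $Q_m\psi$ satisfies the reduced equations
up to the residual
\[
(\partial_tq,\xi)_E+{\cal D}(q,\xi)+B(Q_m\psi+\psi,q,\xi)+L(q,\xi),
\]
which is at most $K\sigma_m\|\xi\|_*$. The calculation for (F2), applied
to $\Theta-Q_m\psi$, acquires only an additional source $K\sigma_m^2$.
This proves the bound.

{\it (F5).} Pass to a subsequence along which the uniform currents
converge. Let $\xi$ be a finite combination of basis functions. By (F1),
(F2) and (\ref{B}), the products $(\psi^n,\xi)_E$,
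$(\tilde\psi^n,\xi)_E$ and $(d^n,\xi)_E$ have time derivatives bounded in
$L^2(0,T)$ for large $n$. The Arzel\`a--Ascoli theorem, a diagonal
argument and density give weak convergence, uniformly in time.

The low Fourier modes therefore converge strongly. The high ones are
uniformly small in $\int\|\cdot\|_E^2dt$, because $\int\|\cdot\|_*^2dt$ is
bounded. This gives the strong convergence. By (\ref{B}) the gradients
converge in $L^2(0,T;L^4)$, so every term of (\ref{weak}) and (\ref{lin})
passes to the limit. Density extends the limiting equations to all
zero-mean $\xi\in H^2$.

\end{document}
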